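\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inv}{inv}

\title{$\SL_2(\F_{13})$ and $\SL_2(\F_{19})$ as Galois groups over $\Q$:
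a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, free of machine computation, of Karabiyik's theorem that
$\SL_2(\F_\ell)$ is the Galois group of a totally real number field for
$\ell=13$ and $\ell=19$. By listing the solutions of a Markoff-type equation
modulo $\ell$, we show that a Hurwitz curve of four-point
$\PSL_2(\F_\ell)$-covers is rational. It therefore contains a cover over $\Q$
with a totally real fiber. A local--global argument then produces a
specialization of this cover that lifts to $\SL_2(\F_\ell)$. No equation for a
cover or for a number field is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The inverse Galois problem for
\texorpdfstring{$\SL_2(\F_\ell)$}{SL2(Fl)}}
For every prime $\ell\ge5$, the simple group $\PSL_2(\F_\ell)$ is a Galois group
over $\Q$, by a theorem of Zywina~\cite{Zyw15}. Much less is known about its
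double cover. A surjection $\Gal_\Q\to\PSL_2(\F_\ell)$ lifts through
\begin{equation}\label{eq:ext}
 1\longrightarrow\{\pm1\}\longrightarrow\SL_2(\F_\ell)
 \longrightarrow\PSL_2(\F_\ell)\longrightarrow1
\end{equation}
only when a certain class in the Brauer group of $\Q$ vanishes. This requires,
among other things, that the field it cuts out be totally real.

The cases $\ell=5$, $7$ and $11$ are due to Sonn~\cite{Son80},
Mestre~\cite{Mes94a} and Kl\"uners~\cite{Klu00}. Karabiyik~\cite{Kar26}
recently settled two more.

\begin{theorem}\label{thm:main}
Each of $\SL_2(\F_{13})$ and $\SL_2(\F_{19})$ is the Galois group over $\Q$ of
a totally real number field.
\end{theorem}

The proof in \cite{Kar26}, the only earlier one we know, exhibits polynomials of
degrees $14$ and $20$, the second with coefficients of up to $361$ digits. Their
Galois groups, maximal orders and ramification are certified by computer, and
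B\"oge's criterion~\cite{Bog90} then gives the lift. The proof below replaces
all of this by two short lists of solutions of a cubic congruence, printed in
\S\ref{sec:13} and \S\ref{sec:19}.

\subsection{Four-point covers}
Put $G=\PSL_2(\F_\ell)$, and let $m=6$ if $\ell=13$ and $m=3$ if $\ell=19$. A
\emph{$G$-cover} over a field $k$ is a geometrically connected Galois cover
$X\to\PP^1_k$ with group $G$, the action of $G$ being defined over $k$. Given a
monic separable cubic $f$, we say that the cover has \emph{type $f$} if its
branch points are the roots of $f$, with ramification index $2$, and $\infty$,
with ramification index $m$.

\begin{theorem}\label{thm:cover}
Let $\ell\in\{13,19\}$. For some irreducible cubic $f\in\Q[T]$ there is a
$G$-cover over $\Q$ of type $f$ whose fiber over some unbranched real point
consists of real points.
\end{theorem}

We show in \S\ref{sec:lift} that \emph{every} such cover has a specialization
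which yields Theorem~\ref{thm:main}. So there is no need to search for a
specialization, or to know the cover.

\begin{remark}
Our argument proves existence only. Unlike \cite{Kar26}, it supplies no
defining polynomials.
\end{remark}

\subsection{Constructing the covers}
The two ramification types come from \cite[\S4.3 and Appendix~A]{Kar26}, where
the Hurwitz curves are found to be rational by explicit computation. We prove
their rationality by hand. For this we use Fricke's trace coordinates, as
Dubrovin and Mazzocco~\cite{DM00} do for triples of reflections, and as
McCullough and Wanderley~\cite{MW13} and Chen~\cite{Che21} do modulo $\ell$. The
real fiber comes from the criterion of Fried and D\`ebes~\cite{FD90}. The parity
argument of Lemma~\ref{lem:odd} is modeled on Mestre's treatment of
hyperelliptic curves of even genus~\cite{Mes91}.

The idea of exploiting a Brauer class with at most four poles is
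Mestre's~\cite{Mes94b}. He starts from a known rational zero of the class,
whereas we have to prove that there is one. The local--global principle that we
use, Proposition~\ref{prop:hasse}, belongs to the known theory of pencils of
conics with four degenerate fibers \cite{Sal88,CT90,CTSD94}, and we claim no
novelty for it. We include a direct proof, which combines Salberger's
approximation of polynomials with the passage from a cubic point to a rational
point used by Coray~\cite{Cor77}.

\subsection{Overview}
Section~\ref{sec:lift} derives Theorem~\ref{thm:main} from
Theorem~\ref{thm:cover}. Section~\ref{sec:hurwitz} reduces
Theorem~\ref{thm:cover} to the rationality of a Hurwitz curve, which is proved
for $\ell=13$ in \S\ref{sec:13} and for $\ell=19$ in \S\ref{sec:19}.

\subsection{Notation}
Brauer groups are written additively, $(a,b)$ is the class of a quaternion
algebra, and $\Cor$ is corestriction. For a number field $A$ and a place $v$ of
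$\Q$ we put $A_v=A\otimes\Q_v$. We use the classical theorems of algebraic
number theory freely, as well as the following facts from Dickson's list of
subgroups \cite[II.8]{Hup67}.
\begin{center}
\begin{tabular}{@{}lcc@{}}
\toprule
 & $\ell=13$ & $\ell=19$\\
\midrule
orders of the maximal subgroups of $G$ & $78,\ 14,\ 12$ & $171,\ 60,\ 20,\ 18$\\
centralizer of an involution & dihedral of order $12$ & dihedral of order $20$\\
normalizer of a cyclic subgroup of order $m$
 & dihedral of order $12$ & dihedral of order $18$\\
\bottomrule
\end{tabular}
\end{center}
The Sylow $2$-subgroups of $\SL_2(\F_\ell)$ are quaternion groups $Q_8$. In
particular $G$ has no element of order $4$.

\section{From a four-point cover to
\texorpdfstring{$\SL_2(\F_\ell)$}{SL2(Fl)}}\label{sec:lift}

\subsection{The embedding problem}
Fix a cover as in Theorem~\ref{thm:cover}, and let $A=\Q(\theta)$ with
$f(\theta)=0$. The cover gives a homomorphism $\varphi\colon\Gal_{\Q(T)}\to G$.
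Pulling back the class of \eqref{eq:ext} gives $\alpha\in\Br(\Q(T))[2]$, which
is unramified away from the branch points. Let $t$ lie in a field
$k\supseteq\Q$, with $f(t)\ne0$. The fiber over $t$ gives
$\varphi_t\colon\Gal_k\to G$, and $\varphi_t$ lifts to $\SL_2(\F_\ell)$ exactly
when $\alpha(t)=0$ in $\Br(k)$. We then call $t$ a \emph{zero} of $\alpha$.

Let $\delta\in A^\times$ represent the residue of $\alpha$ at $\theta$. A class
in $\Br(\Q(T))$ with no residues on the affine line is constant, by Faddeev's
theorem \cite[\S6.4]{GS06}. Hence
\begin{equation}\label{eq:alpha}
 \alpha=\alpha_0+\Cor_{A(T)/\Q(T)}(\delta,T-\theta),
 \qquad \alpha_0\in\Br(\Q)[2].
\end{equation}
For $u=(u',u'')$ we write $N(u)=u'^2-\delta u''^2$. This form is
multiplicative, and $(\delta,N(u))=0$ whenever $N(u)$ is invertible. Recall that
corestriction between local fields preserves the invariant of a Brauer class.

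\subsection{Local zeros}

\begin{lemma}\label{lem:local}
The class $\alpha$ has a zero in $\Q_v$ for every place $v$.
\end{lemma}

\begin{proof}
A real point with totally real fiber is a zero in $\R$. Now let $p$ be a prime,
and let $d\in\Q^\times$ be the norm of $\delta$.

\emph{Case 1: $d$ is not a square in $\Q_p$.} For large $t\in\Q_p$ the element
$(t-\theta)/t$ is a square in $A_p$, so $\alpha(t)=\alpha_0+(d,t)$. This takes
both values in $\Br(\Q_p)[2]$.

\emph{Case 2: $d$ is a square in $\Q_p$, but $\delta$ is not a square in $A_p$.}
The Hilbert symbol is nondegenerate, so $\Cor(\delta,c)=\alpha_0$ for some
$c\in A_p^\times$. For $u\in A_p^2$, the coefficient of $\theta^2$ in $cN(u)$ is
a nondegenerate quadratic form in six variables over $\Q_p$. It is isotropic, so
its zeros are Zariski dense in the cone it defines. A general zero satisfies
$cN(u)=\lambda(t-\theta)$ with $\lambda\in\Q_p^\times$, $t\in\Q_p$ and
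$f(t)\ne0$. Then $\alpha(t)=\alpha_0+\Cor(\delta,c)+(d,\lambda)=0$.

\emph{Case 3: $\delta$ is a square in $A_p$.} Now $\alpha=\alpha_0$ over
$\Q_p(T)$, and we must show that $\alpha_0=0$ in $\Br(\Q_p)$. We compute it at a
branch point.

Let $k/\Q_p$ be finite, and let $\pi$ be a local parameter at a $k$-rational
branch point of even index. The image of $\Gal_{k((\pi))}$ centralizes the
involution $g$ in the inertia group. The centralizer of $g$ maps onto $(\Z/2)^2$
with kernel of odd order, and over it \eqref{eq:ext} is the pullback of
$Q_8\to(\Z/2)^2$. A quadratic character of the centralizer that is nontrivial on
$g$ cuts out $\sqrt a$, with $a\in k((\pi))$ of odd valuation. The one with $g$
in its kernel cuts out $\sqrt b$, with $b\in k^\times$. The class of $Q_8$ in
$H^2((\Z/2)^2,\F_2)$ is $\chi_1^2+\chi_1\chi_2+\chi_2^2$ for any basis of
characters $\chi_1,\chi_2$. So we obtain Witt's formula
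\[
 \alpha_0=(a,a)+(a,b)+(b,b)=(-a,-b)+(-1,-1)
 \qquad\text{in }\Br\bigl(k((\pi))\bigr).
\]
Taking residues, we find that $-b$ is a square in $k$. Hence
$\alpha_0=(-1,-1)$ in $\Br(k)$.

If $p$ is odd, apply this to the branch point $\theta$ and a factor $k$ of $A_p$
of odd degree. As $(-1,-1)=0$ in $\Br(k)$ and the degree is odd, $\alpha_0=0$ in
$\Br(\Q_p)$.

If $p=2$, use $k=\Q_2$ and the branch point $\infty$, with inertia group $I$ of
order $m$. The Galois group acts on $I$ by the cyclotomic character. So the
quadratic character by which the dihedral group $N_G(I)$ acts on $I$ cuts out
$\sqrt{-3}$. For $\ell=13$ this says that $b=-3$. But $3$ is not a square in
$\Q_2$, so this case does not occur. For $\ell=19$, the extension \eqref{eq:ext}
over $N_G(I)$ is the pullback of $\Z/4\to\Z/2$, so $\alpha_0=(-3,-3)=(-3,-1)$.
This is zero because $\Q_2(\sqrt{-3})/\Q_2$ is unramified.
\end{proof}

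\subsection{A local--global principle}

\begin{proposition}\label{prop:hasse}
Let $\alpha$ have the form \eqref{eq:alpha}, with $A$ a cubic field, and suppose
that it has a zero in every $\Q_v$. Given a finite set $S$ of places and zeros
$t_v\in\Q_v$ for $v\in S$, there is a zero $t\in\Q$ arbitrarily close to the
$t_v$.
\end{proposition}

\begin{proof}
\emph{Step 1: an intersection of two quadrics.} Enlarge $S$ to contain $\infty$
and all places where $\alpha_0\neq0$. The sum of the invariants of
$(\delta,t_v-\theta)$, over all places of $A$ above all $v\in S$, is
$\sum_v\inv_v\alpha_0=0$. So there is a quaternion algebra over $A$ with these
invariants above $S$ and trivial invariants elsewhere. It is split by
$A(\sqrt\delta)$, hence equals $(\delta,c)$ for some $c\in A^\times$. Comparing
invariants gives $\Cor(\delta,c)=\alpha_0$. Therefore $t$ is a zero of $\alpha$
whenever $(t,u)$ lies on the $\Q$-variety
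\[
 V\colon\quad t-\theta=cN(u),\qquad f(t)\ne0,
\]
where $u$ ranges over $A^2$, regarded as affine $6$-space.

For $v\in S$, the choice of $c$ gives a point of $V(\Q_v)$ above $t_v$. For
$v\notin S$ there is a point above any large square $t$, since $t-\theta$ is
then a square in $A_v$. We may thus enlarge $S$ again, and assume that outside
$S$ the polynomial $f$ is integral and $2$, $\delta$, $c$ and the discriminant
of $f$ are units. It remains to approximate given points $\xi_v\in V(\Q_v)$,
$v\in S$, by a rational point.

\emph{Step 2: the fourth point.} Eliminating $t$ embeds $V$ as an open subset of
an intersection $\overline V$ of two quadrics in $\PP^6$. Over $\overline\Q$, in
suitable coordinates, these are
\[
 a_1b_1+\theta_1w^2=a_2b_2+\theta_2w^2=a_3b_3+\theta_3w^2,
\]
where the $\theta_i$ are the roots of $f$, and $V$ is the locus
$w\prod a_ib_i\ne0$. So $V$ is geometrically the product of $\mathbb G_m^3$ and
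an open subset of the $t$-line. It is smooth and geometrically irreducible of
dimension $4$, and $\overline V\smallsetminus V$ has dimension $3$. A general
plane therefore meets $\overline V$ transversally in four points, all in $V$. No
three of them are collinear, since such a line would lie on both quadrics.

Let $\Omega\subset V^3$ be the dense open set of triples that span such a plane.
The fourth point is a symmetric morphism $r\colon\Omega\to V$ defined over $\Q$,
and $j(\xi,\xi',\xi'')=(r(\xi,\xi',\xi''),\xi',\xi'')$ is an involution of
$\Omega$. Let $\Omega'\subset\Omega$ be the dense open set where the three
values of $t$ are distinct. Nonempty $v$-adically open subsets of $V(\Q_v)^3$
are Zariski dense, so $j(\Omega')$ has a $\Q_v$-point whose first entry is as
close to $\xi_v$ as we wish. Applying $j$, we obtain for each $v\in S$ a triple
\begin{equation}\label{eq:triple}
 (t_{i,v},u_{i,v})_{i=1,2,3}\in\Omega'(\Q_v)
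\end{equation}
whose fourth point is close to $\xi_v$. It now suffices to find a point of $V$
over a cubic \'etale $\Q$-algebra whose three conjugates approximate
\eqref{eq:triple} for each $v\in S$. Indeed, their fourth point is Galois
invariant, and it is close to each $\xi_v$.

\emph{Step 3: a cubic point.} Put $P_v=\prod_i(T-t_{i,v})$. Then
$-P_v(\theta)=c^3\prod_iN(u_{i,v})=cN(U_v)$ for some $U_v\in A_v^2$. Choose a
prime $q\notin S$ such that $\delta$ is a square in $A_q$, and let $R$ be the
ring of elements of $A$ that are integral outside $S\cup\{q\}$. By strong
approximation there is $U=(U',U'')\in R^2$ close to every $U_v$, with $U'$ and
$U''$ coprime in $R$: choose $U''\neq0$ first, and then $U'\equiv1\bmod U''$.
Let $P\in\Q[T]$ be the unique monic cubic with
\[
 -P(\theta)=cN(U).
\]
It is integral outside $S\cup\{q\}$ and close to every $P_v$. So $F=\Q[T]/(P)$
is \'etale, and for $v\in S$ we have $F\otimes\Q_v\cong\Q_v^3$, with the class
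$\tau$ of $T$ close to $(t_{i,v})_i$. Also $P(\theta)\neq0$, so $\tau-\theta$ is
invertible in $A\otimes F$.

The conic $cN(u)=\tau-\theta$ has a point in every completion of every factor
of $A\otimes F$. Above $v\in S$ it has points close to the $u_{i,v}$, and above
$q$ it has points because $\delta$ is a square. At any other place $c$ and
$\delta$ are units and $\tau-\theta$ is integral. If $\tau-\theta$ is a unit
there, the conic has good reduction, and so has a point. Otherwise the place
divides $P(\theta)$, hence $U'^2-\delta U''^2$. As $U'$ and $U''$ are coprime,
$\delta$ is then a local square by Hensel's lemma, and again there is a point.

By the Hasse--Minkowski theorem and weak approximation on conics, there is a
global solution $u$ close to $(u_{i,v})_i$ for all $v\in S$. Then
$(\tau,u)\in V(F)$ is the required point.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Hilbert's irreducibility theorem, $\varphi_{t^*}$ is surjective for some
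$t^*\in\Q$. For each conjugacy class of $G$, Chebotarev's theorem gives a prime
$p$ at which $\varphi_{t^*}$ is unramified with Frobenius in that class. An
unramified local homomorphism always lifts, so $t_p=t^*$ is a zero of $\alpha$
in $\Q_p$. Let $t_\infty$ be a real point with totally real fiber.

By Lemma~\ref{lem:local} and Proposition~\ref{prop:hasse}, there is a zero
$t\in\Q$ close to $t_\infty$ and to these $t_p$. By Krasner's lemma, $\varphi_t$
is conjugate to $\varphi_{t_v}$ on the decomposition group at each of these
places $v$. Thus $\varphi_t$ kills complex conjugation. Its image meets every
conjugacy class of $G$, and so equals $G$.

Since $\alpha(t)=0$, there is a lift $\rho\colon\Gal_\Q\to\SL_2(\F_\ell)$ of
$\varphi_t$. It sends complex conjugation to $\pm1$. As in
\cite[Lemma~2.4]{Kar26}, we make the sign $+1$ by multiplying $\rho$ by the
character of $\Q(i)$ if necessary. The image of any lift has index at most $2$
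in the perfect group $\SL_2(\F_\ell)$, so $\rho$ is surjective. The fixed field
of its kernel is totally real with group $\SL_2(\F_\ell)$. \qed

\section{The Hurwitz curve}\label{sec:hurwitz}

\subsection{Covers and braids}
By a \emph{triple} we mean three involutions $(g_1,g_2,g_3)$ in $G$ whose
product has order $m$. A \emph{sheet} is a $G$-conjugacy class of triples that
generate $G$. The braid group $B_3=\langle\sigma_1,\sigma_2\rangle$ acts on
triples: $\sigma_i$ replaces $(g_i,g_{i+1})$ by $(g_ig_{i+1}g_i,g_i)$. The
central full twist $(\sigma_1\sigma_2)^3$ acts as conjugation by $g_1g_2g_3$.
Also,
\begin{equation}\label{eq:order}
 \sigma_i^n\text{ fixes the triple if }(g_ig_{i+1})^n=1,
\end{equation}
because $\sigma_i$ multiplies both $g_i$ and $g_{i+1}$ on the left by
$g_ig_{i+1}$, and preserves this product.

Since $G$ has trivial center, the standard existence theorem for Hurwitz spaces
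takes the following form.

\begin{theorem}[{\cite{FV91}; see also \cite[\S4]{RW06}}]\label{thm:FV}
The pairs consisting of a monic separable cubic $f$ and a $G$-cover of type $f$
have a fine moduli space over $\Q$. It is finite \'etale over the space of such
cubics. Its complex fiber is the set of sheets, and its monodromy is the above
action of $B_3$.
\end{theorem}

We restrict this space to the family
\[
 f_s=T^3-3sT+2s,\qquad s\ne0,1,\infty,
\]
of discriminant $108s^2(s-1)$, and complete it to a cover of the $s$-line by
smooth projective curves. Every separable cubic $T^3+aT+b$ with $ab\ne0$ is a
rescaling of some $f_s$. So loops in $s$ generate $B_3$ modulo its center, and
the geometric components of our cover correspond to the braid orbits of sheets.

Around $s=0$ the roots of $f_s$ make a third of a turn. At $s=1$ two of them
collide, and around $s=\infty$ they make half a turn. Up to conjugacy and
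inversion, the local braids are therefore $\sigma_1\sigma_2$, $\sigma_1$ and
$\sigma_1\sigma_2\sigma_1$. They send the sheet of $(g_1,g_2,g_3)$ to those of
\[
 \gamma_0\colon(g_2,g_3,g_1),\qquad
 \gamma_1\colon(g_1g_2g_1,g_1,g_3),\qquad
 \gamma_\infty\colon(g_2g_3g_2,g_2,g_1).
\]
On sheets, $\gamma_0^3=\gamma_\infty^2=1$. If $\gamma_i$ has $c_i$ cycles on the
orbit of a component $H$, the Riemann--Hurwitz formula reads
\begin{equation}\label{eq:RH}
 2-2g(H)=c_0+c_1+c_\infty-\deg(H\to\PP^1).
\end{equation}

\subsection{Trace coordinates}
Lift a triple to matrices $\tilde g_i\in\SL_2(\F_\ell)$. They have trace zero.
On the space of trace zero matrices, put $\langle a,b\rangle=-\tr(ab)$, so that
$\langle a,a\rangle=2\det a$. Set
\[
 x=\langle\tilde g_2,\tilde g_3\rangle,\qquad
 y=\langle\tilde g_1,\tilde g_3\rangle,\qquad
 z=\langle\tilde g_1,\tilde g_2\rangle.
\]
The form $\tr(abc)$ on this space is alternating, and the Gram determinant of
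$a,b,c$ is $2\tr(abc)^2$, as one checks on a quaternion basis. This gives
Fricke's identity $\tr(\tilde g_1\tilde g_2\tilde g_3)^2=4-x^2-y^2-z^2+xyz$. An
element of $G$ has order $6$ or $3$ exactly when its squared trace is $3$ or
$1$, respectively. So
\begin{equation}\label{eq:markoff}
 x^2+y^2+z^2-xyz=\kappa,\qquad
 \kappa=\begin{cases}1&\text{if }\ell=13,\\3&\text{if }\ell=19.\end{cases}
\end{equation}
Changing one lift changes the signs of two coordinates. A \emph{class} is a
solution of \eqref{eq:markoff} in $\F_\ell$, taken up to such changes.

Conversely, a solution defines a Gram matrix of determinant $2(4-\kappa)$, and
$4-\kappa$ is a nonzero square in $\F_\ell$. Quadratic spaces over $\F_\ell$ are
classified by dimension and discriminant, so this is the Gram matrix of a basis
of the trace zero matrices. The basis is unique up to the orthogonal group
$\{\pm1\}\times\PGL_2(\F_\ell)$. Thus classes correspond bijectively to
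$\PGL_2(\F_\ell)$-conjugacy classes of triples. A generating triple has trivial
centralizer in $\PGL_2(\F_\ell)$, so its class comes from exactly two sheets.

From $\tilde g_1\tilde g_2\tilde g_1^{-1}=z\tilde g_1-\tilde g_2$ we find that
the braids send the class $(x,y,z)$ to
\[
 \gamma_0\colon(y,z,x),\qquad\gamma_1\colon(y,yz-x,z),\qquad
 \gamma_\infty\colon(z,xz-y,x).
\]
The order $n$ of $g_1g_2$ depends only on $\pm z$, and is easily found because
squaring replaces a trace $z$ by $z^2-2$. By \eqref{eq:order}, the length of the
$\gamma_1$-cycle through a sheet divides $n$.

Call two classes \emph{adjacent} if, after permuting the coordinates of one of
them, they agree up to sign in two positions.

\begin{lemma}\label{lem:orbit}
Let $\Sigma$ be a connected component of the adjacency relation that contains
more than half of all classes. Suppose that $\Sigma$ contains the class of a
generating triple, and a class $(x,y,x)$ with $x^2=2y$. Then there are
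$2|\Sigma|$ sheets above $\Sigma$, they form one braid orbit, and the
corresponding component $H$ is defined over $\Q$.
\end{lemma}

\begin{proof}
The swap of $x$ and $y$ conjugates $\gamma_0$ and $\gamma_1$ to their inverses.
Together with them it generates all permutations of the coordinates and the map
$x\mapsto yz-x$, which exchanges the two roots of \eqref{eq:markoff} as a
quadratic in $x$. So $\Sigma$ is an orbit of this larger group. As the swap
fixes $(x,x,y)\in\Sigma$, the braid group is already transitive on $\Sigma$. In
particular all triples above $\Sigma$ generate $G$.

The class $(x,y,x)$ is fixed by $\gamma_\infty$. So for a triple above it,
$(g_2g_3g_2,g_2,g_1)$ is the conjugate of $(g_1,g_2,g_3)$ by some
$h\in\PGL_2(\F_\ell)$. Applying this formula twice conjugates the triple by
$g_2$, so $h^2=g_2$. Then $h$ has order $4$, and $h\notin G$. Hence
$\gamma_\infty$ exchanges the two sheets above $(x,y,x)$, and the sheets above
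$\Sigma$ form one orbit. Every other component has smaller degree, so $H$ is
stable under $\Gal_\Q$.
\end{proof}

\begin{proposition}\label{prop:rational}
For $\ell\in\{13,19\}$ there is a component $H\cong\PP^1_\Q$ whose orbit
contains
\begin{enumerate}
\item a triple in which $g_2g_3$ has order $2$, and
\item a triple in which $g_1g_2$ and $g_2g_3$ have odd order.
\end{enumerate}
\end{proposition}

We postpone the proof to \S\ref{sec:13} and \S\ref{sec:19}.

\subsection{Proof of Theorem~\ref{thm:cover}}
Take $s>1$, so that $f_s$ has real roots $\theta_1<\theta_2<\theta_3$, and take
a base point $t_\infty\in(\theta_1,\theta_2)$. Choose standard loops $\omega_i$
around the $\theta_i$, all reaching their root through the same half-plane.
Complex conjugation sends them to
\[
 \omega_1^{-1},\qquad\omega_2^{-1},\qquad
 \omega_2^{\pm1}\omega_3^{-1}\omega_2^{\mp1}.
\]
In a triple as in (1), the $g_i$ are involutions and $g_2$ commutes with $g_3$.
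So the monodromy $\omega_i\mapsto g_i$ is invariant under complex conjugation.
Complex conjugation therefore lifts to an antiholomorphic involution of the
cover that commutes with $G$ and fixes each point above $t_\infty$. This gives a
real point of $H$ whose cover has a totally real fiber above $t_\infty$. The
universal cover is \'etale there, so the same holds on an open interval
$J\subset H(\R)$.

By \eqref{eq:order}, a triple as in (2) is fixed by odd powers of $\sigma_1$ and
of $\sigma_2$. These permute the roots of $f_s$ by two distinct transpositions,
so $f_s$ is irreducible over $\C(H)$. Since $H\cong\PP^1_\Q$ and Hilbert subsets
of $\Q$ are dense in $\R$, the interval $J$ contains a rational point at which
$f_s$ remains irreducible over $\Q$. By Theorem~\ref{thm:FV}, this point gives
the required cover. \qed

\section{The case \texorpdfstring{$\ell=13$}{l=13}}\label{sec:13}

\subsection{The braid orbit}
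The following are solutions of $x^2+y^2+z^2-xyz=1$ in $\F_{13}$:
\[
\begin{array}{llllll}
 (0,2,6)&(1,2,-6)&(1,5,-6)&(5,6,5)&(1,2,-5)&(2,2,-5)\\
 (2,2,-4)&(2,3,-4)&(2,3,-3)&(1,3,4)&(1,1,4)&(1,1,-3).
\end{array}
\]
Each one after the first is adjacent to an earlier one. Their permutations form
a set $\Sigma$ of $6\cdot6+6\cdot3=54$ classes, with four solutions in each. The
permutations of $(0,0,1)$ give three more classes, with two solutions in each,
and these are not adjacent to $\Sigma$.

To see that nothing is missing, fix $z$ and count the points of the conic
\begin{equation}\label{eq:conic}
 x^2-zxy+y^2=\kappa-z^2.
\end{equation}
If $z^2\ne4,\kappa$, it has $\ell-1$ or $\ell+1$ points according as $z^2-4$ is
a square or not. For $\ell=13$ it is a pair of crossing lines when $z=\pm1$, and
a pair of parallel lines when $z=\pm2$. By Table~\ref{tab:13}, there are
$12+2\cdot105=222=4\cdot54+2\cdot3$ solutions, so the list is complete.

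\begin{table}[ht]
\centering
\begin{tabular}{@{}lccccccc@{}}
\toprule
$z$ & 0&1&2&3&4&5&6\\
\midrule
points on \eqref{eq:conic} & 12&25&26&14&12&14&14\\
order $n$ of $g_1g_2$ & 2&3&13&7&6&7&7\\
classes in $\Sigma$ with last entry $\pm z$ & 2&12&13&7&6&7&7\\
\bottomrule
\end{tabular}
\caption{Solutions of \eqref{eq:markoff} for $\ell=13$.}\label{tab:13}
\end{table}

A triple of class $(0,2,6)$ has products of orders $13$ and $7$. It generates
$G$, since no maximal subgroup has order divisible by $91$. As $5^2=2\cdot6$,
Lemma~\ref{lem:orbit} applies with $(5,6,5)$, and gives a component $H$ over
$\Q$ of degree $108$. The classes $(0,2,6)$ and $(5,6,5)$ supply the triples (1)
and (2) of Proposition~\ref{prop:rational}.

\subsection{Rationality}
We have $c_0\ge36$ and $c_\infty\ge54$, and Table~\ref{tab:13} gives
\[
 c_1\ge2\Bigl(\frac22+\frac{12}3+\frac66+\frac{21}7+\frac{13}{13}\Bigr)=20.
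\]
By \eqref{eq:RH}, $2-2g(H)\ge36+20+54-108=2$. So $H$ has genus $0$, and all
three bounds are equalities. Thus $H$ has $36$ points above $s=0$, each of index
$3$, and $54$ points above $s=\infty$, each of index $2$. Every cycle of
$\gamma_1$ has length exactly $n$.

A curve of genus $0$ over $\Q$ with a rational divisor of odd degree is
$\PP^1_\Q$. So the next lemma proves Proposition~\ref{prop:rational} for
$\ell=13$.

\begin{lemma}\label{lem:odd}
The curve $H$ has a $\Q$-rational divisor of odd degree.
\end{lemma}

\begin{proof}
Consider the universal cover over $K=\Q(H)$, and a place above $T=\infty$. Its
inertia group $I$ is cyclic of order $6$, and its decomposition group lies in
the dihedral group $N_G(I)$ of order $12$. This dihedral group has a quadratic
character that is nontrivial on $I$. The character cuts out a ramified quadratic
extension of $K((1/T))$, generated by $\sqrt{aT}$ for some $a\in K^\times$. We
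determine the divisor of $a$ modulo $2$.

Over $\C(H)$ the decomposition group centralizes $I$, and so equals $I$. The
local extension is then generated by $(bT)^{1/6}$ for some $b\in\C(H)^\times$,
and $b/a$ is a square. Take a point of $H(\C)$, at which $b$ has order $e$, and
run around it on a small loop, keeping $T$ fixed at a large base point. This has
the same effect on $(bT)^{1/6}$ as $e$ turns of $T$ around a large circle. So
the braid traced by the roots of $f_s$ along the loop acts on the triple as
conjugation by $(g_1g_2g_3)^{\pm e}$. Since the triple has trivial centralizer,
the braid determines the parity of $e$.

Above $s=0$ and $s=\infty$ the braid is the full twist or its inverse, because
the ramification indices are $3$ and $2$. There $e$ is odd. Above $s=1$ it is
$\sigma_1^{\pm n}$ for a suitable choice of standard loops, and this fixes the
triple by \eqref{eq:order}. Elsewhere it is trivial. In these two cases $e$ is
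even. Hence
\[
 \operatorname{div}(a)=D+2E,
\]
where $D$ is the sum of the $36+54=90$ points above $0$ and $\infty$. The
divisors $\operatorname{div}(a)$ and $D$ are rational over $\Q$, hence so is
$E$, and $\deg E=-45$.
\end{proof}

\section{The case \texorpdfstring{$\ell=19$}{l=19}}\label{sec:19}

\subsection{The braid orbit}
The following are solutions of $x^2+y^2+z^2-xyz=3$ in $\F_{19}$:
\[
\begin{array}{llllllll}
 (0,6,9)&(3,6,-9)&(3,5,-9)&(5,3,5)&(5,9,-9)&(9,9,-9)&(3,6,8)&(1,3,-8)\\
 (1,8,-8)&(8,8,8)&(6,7,8)&(7,7,-8)&(0,7,7)&(4,6,-7)&(4,4,-7)&(4,4,4).
\end{array}
\]
Again each one after the first is adjacent to an earlier one. Their permutations
form a set $\Sigma$ of $7\cdot6+6\cdot3+3=63$ classes. The permutations of
\[
 (0,4,5),\qquad(1,4,5),\qquad(1,1,5),\qquad(1,1,-4)
\]
give $18$ more classes, none adjacent to $\Sigma$. The conic \eqref{eq:conic}
has no points for $z=\pm2$, since $-1$ is not a square, and it is nondegenerate
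for all other $z$. By Table~\ref{tab:19}, there are
$20+2\cdot152=324=4(63+18)$ solutions, so the list is complete.

\begin{table}[ht]
\centering
\begin{tabular}{@{}lcccccccccc@{}}
\toprule
$z$ & 0&1&2&3&4&5&6&7&8&9\\
\midrule
points on \eqref{eq:conic} & 20&18&0&18&20&20&20&18&20&18\\
order $n$ of $g_1g_2$ & 2&3&--&9&5&5&10&9&10&9\\
classes in $\Sigma$ with last entry $\pm z$ & 3&3&0&9&5&5&10&9&10&9\\
\bottomrule
\end{tabular}
\caption{Solutions of \eqref{eq:markoff} for $\ell=19$.}\label{tab:19}
\end{table}

A triple of class $(0,6,9)$ has products of orders $10$ and $9$. It generates
$G$, since no maximal subgroup has order divisible by $90$. As $5^2=2\cdot3$,
Lemma~\ref{lem:orbit} applies with $(5,3,5)$, and gives a component $H$ over
$\Q$ of degree $126$. The classes $(0,6,9)$ and $(5,3,5)$ supply the triples (1)
and (2) of Proposition~\ref{prop:rational}.

\subsection{Rationality}
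The classes $(4,4,4)$, $(8,8,8)$ and $(9,9,-9)$ are fixed by $\gamma_0$. Since
$\gamma_0^3=1$, it fixes both sheets above each of them. So $c_0\ge6+40=46$. We
also have $c_\infty\ge63$, and Table~\ref{tab:19} gives
\[
 c_1\ge2\Bigl(\frac32+\frac33+\frac{10}5+\frac{27}9+\frac{20}{10}\Bigr)=19.
\]
By \eqref{eq:RH}, $2-2g(H)\ge46+19+63-126=2$. So $H$ has genus $0$ and
$c_\infty=63$. The $63$ points above $s=\infty$ form a rational divisor of odd
degree, whence $H\cong\PP^1_\Q$. This proves Proposition~\ref{prop:rational} for
$\ell=19$, and with it Theorems~\ref{thm:cover} and~\ref{thm:main}. \qed

\end{document}
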